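\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}

\begin{document}

\begin{center}
{\Large\bf Four-Fermi Instantons with Any Number of Colours\\[2mm] and the Level Splitting They Produce}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Euclidean equations of motion of a particle in a general potential, coupled to $N$ colours of self-interacting fermions, are solved to all orders in the Grassmann collective coordinates. Exact instantons with a bounded boson and finite action were known for $N=4$ and one four-Fermi term. We show that they exist for every interaction if and only if $N\le7$. For all $N$, a Hamilton--Jacobi equation solved by quadratures gives a finite action for the collective coordinates. For two wells of equal frequency we prove that its Berezin integral, with loop corrections given by the same quadratures, is the tunnelling amplitude to all orders in $\hbar$. In a symmetric double well with any Hermitian four-Fermi term the ground state is exactly degenerate unless $N=4q$. In that case the splitting is $\hbar^{q+1/2}e^{-S_0/\hbar}$ times an explicit multiple of the hyperpfaffian of the couplings, up to higher powers of $\hbar$. The Sine-Gordon model is worked out as an application.
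\end{abstract}

\section{Introduction}

An instanton with fermionic zero modes contributes to an amplitude only if these modes are absorbed by external legs or by interactions \cite{thooft}. For a particle coupled to several colours of free fermions there is nothing to absorb them, and a single instanton does not split the ground state \cite{bdssu}. A related suppression of tunnelling occurs in topological superconductors \cite{pekker,rbb}.

Vandoren and van Nieuwenhuizen \cite{vvn} added a four-Fermi term to the double well with four colours. They found an exact solution whose action is finite and quartic in the Grassmann collective coordinates (GCC). Hatzinikitas and Smyrnakis \cite{hs} extended it to a general potential, with the same colours and interaction. The fermions of these solutions grow exponentially, and it was left open in \cite{vvn} whether they describe tunnelling. A second question, raised for gauge theories in \cite{vvn,dhkm}, is whether an exact solution of finite action survives when the iteration in the GCC has many steps.

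We answer both questions in quantum mechanics, for any number $N$ of colours and any even interaction of degree at least four. The construction of \cite{vvn,hs} always succeeds for $N\le7$. For each $N\ge8$ and each potential there is a Hermitian four-Fermi term for which it fails.

A finite action $\Gamma$ for the GCC nevertheless exists for all $N$. It is the action of a constrained instanton in the sense of \cite{affleck}, and we compute it to all orders as the difference of two solutions of the Hamilton--Jacobi equation. This device is borrowed from the theory of separatrix splitting \cite{lms}.

We then prove that $\Gamma$ governs the spectrum. The reduction to two levels follows Helffer and Sj\"ostrand \cite{hesj}, and the existence of asymptotic expansions for matrix Schr\"odinger operators is known \cite{lr,kr}. In the present model the leading coefficients of such an expansion vanish, the first $N/4$ of them when four divides $N$. We sum the expansion into a Berezin integral and evaluate the next coefficient for all such $N$. In particular the quartic term of \cite{vvn,hs} does give the tunnelling amplitude, once a surface term has reversed its sign.

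Finally we treat the Sine-Gordon model explicitly, and then all symmetric double wells with an arbitrary Hermitian four-Fermi term.

\section{The Quantum Mechanical Model}

Let $U$ be smooth, with consecutive simple zeros $C_-<C_+$ and $U<0$ between them. Write $U'(C_\pm)=\pm m_\pm$, so that $m_\pm>0$. The bosonic instanton, its action and its normalised zero mode are given by
\begin{equation}
\dot x_{in}=-U(x_{in}),\qquad S_0=\int_{C_-}^{C_+}|U|\,dx,\qquad Z_0=\frac{\dot x_{in}}{\sqrt{S_0}} .
\end{equation}
We have $\dot Z_0=-U'Z_0$, and $e^{m_\pm|\tau|}Z_0$ has a positive limit as $\tau\to\pm\infty$.

Let $a_i,b_i$, $i=1,\dots,N$, be the components of the Majorana fermion $\psi_i$ along the eigenvectors $(1,\pm i)/\sqrt2$ of $\sigma_2$. The action is $S=-\int L\,d\tau$ with
\begin{equation}
L=\tfrac12\dot x^2+\tfrac12U^2+\tfrac12(b_i\dot a_i-\dot b_ia_i)+h,\qquad h=U'n+W(x,a,b),\qquad n=b_ia_i .
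\end{equation}
Here $W=W_4+W_6+\cdots$ is smooth in $x$, and $W_d$ has degree $d$ in the fermions. We put $w(x,a)=W_4(x,a,0)$. The model of \cite{vvn,hs} is the case $N=4$, $g_{ijkl}=g\epsilon_{ijkl}$ of
\begin{equation}\label{model}
W=\tfrac14g_{ijkl}(a_ia_j-b_ib_j)(a_ka_l-b_kb_l),
\end{equation}
where $g_{ijkl}$ is real and totally antisymmetric.

With left derivatives the field equations are
\begin{equation}\label{eom}
\ddot x=UU'+U''n+W_x,\qquad \dot a_i+U'a_i=-\frac{\partial W}{\partial b_i},\qquad \dot b_i-U'b_i=-\frac{\partial W}{\partial a_i}.
\end{equation}
On a solution they give
\begin{equation}\label{onshell}
L=\tfrac12\dot x^2+\tfrac12U^2-\sum_d\left(\tfrac d2-1\right)W_d .
\end{equation}
We expand in the GCC $\xi_1,\dots,\xi_N$ and denote the degree by a superscript. A \emph{regular instanton} is a solution on the whole line of the form
\begin{equation}
x=x_{in}+O(\xi^4),\qquad a_i=\xi_iZ_0+O(\xi^3),\qquad b_i=O(\xi^3),
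\end{equation}
for which $x$ is bounded and $\int_{-T}^TL\,d\tau$ converges as $T\to\infty$. The solutions with a bounded boson in \cite{vvn,hs} are of this kind.

We shall use the following criterion. For bounded continuous $\sigma$,
\begin{equation}\label{fred}
\ddot X-(UU')'X=\sigma\ \text{ has a bounded solution}\iff\int Z_0\sigma\,d\tau=0 .
\end{equation}
Indeed, a bounded solution has a bounded derivative, so $\int Z_0\sigma=[Z_0\dot X-\dot Z_0X]=0$. Conversely, put $X=Z_0\beta$ with $Z_0^2\dot\beta=\int_{-\infty}^\tau Z_0\sigma$. If the full integral vanishes, the right side is $O(Z_0)$ at both ends, and $\beta=O(Z_0^{-1})$.

Suppose first that $N\le7$. The fermionic equations give, in turn,
\begin{equation}
\frac{d}{d\tau}\frac{a^{(3)}}{Z_0}=O(Z_0^2),\qquad
\frac{d}{d\tau}\bigl(Z_0b^{(3)}\bigr)=O(Z_0^4),\qquad
\frac{d}{d\tau}\bigl(Z_0b^{(5)}\bigr)=O(Z_0^2).
\end{equation}
In the last equation the largest source has the form $a^{(1)}a^{(1)}b^{(3)}$. Thus $a^{(3)}=O(Z_0)$ and $b^{(3)},b^{(5)}=O(Z_0^{-1})$. For $j=4,6$ it follows that $n^{(j)}$ is bounded and that $W^{(j)}$ and $W_x^{(j)}$ are $O(Z_0^2)$.

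The correction $x^{(j)}$ obeys (\ref{fred}) with $\sigma=U''n^{(j)}+W_x^{(j)}$. Adding the homogeneous solution $c_i/Z_0$ to $b_i^{(j-1)}$ changes $\int Z_0\sigma$ by
\[
c_i\xi_i\int Z_0U''d\tau=\frac{m_++m_-}{\sqrt{S_0}}\,c_i\xi_i .
\]
Every polynomial of degree $j$ has the form $c_i\xi_i$. We can therefore make first $x^{(4)}$ and then $x^{(6)}$ bounded.

The remaining components $a^{(5)},a^{(7)},b^{(7)}$ solve linear equations. They enter $L$ and the bosonic equation only in degree eight or more, so they drop out. The bosonic correction to (\ref{onshell}) is the derivative of $\dot x_{in}(x^{(4)}+x^{(6)})$, which vanishes at infinity. Hence
\begin{equation}\label{S7}
S=-S_0+\int(W_4+2W_6)\,d\tau=-S_0+\Gamma_4(\xi)+O(\xi^6),
\end{equation}
where the integral converges and
\begin{equation}\label{G4}
\Gamma_4(\xi)=\int Z_0^4\,w(x_{in},\xi)\,d\tau=\frac1{S_0^2}\int_{C_-}^{C_+}|U|^3w(x,\xi)\,dx .
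\end{equation}

Now let $N\ge8$, and take the Hermitian interaction
\begin{equation}\label{counter}
W=w(a)+w(b)-n^2,\qquad w(a)=a_1a_2a_3a_4+a_5a_6a_7a_8 .
\end{equation}
Assume that a regular instanton exists. From (\ref{eom}) we get $\dot n=4w(a)-4w(b)$. So $n^{(4)}$ has limits $n_\pm$ with $n_+-n_-=4Jw(\xi)$, where $J=\int Z_0^4d\tau$. Since $x^{(4)}$ is bounded, (\ref{fred}) requires
\[
0=\int\dot x_{in}U''n^{(4)}d\tau=m_+n_++m_-n_--4w(\xi)\int U'Z_0^4\,d\tau .
\]
The last integral equals $-\int Z_0^3\dot Z_0=0$, so that
\[
n_\pm=\pm\frac{4Jm_\mp}{m_++m_-}\,w(\xi).
\]
The equation for the bounded function $x^{(4)}$ then gives $x^{(4)}\to-U''(C_\pm)n_\pm/m_\pm^2$ and $\dot x^{(4)}\to0$.

The part of degree eight in (\ref{onshell}) is
\[
\frac{d}{d\tau}\bigl(\dot x_{in}x^{(8)}\bigr)-w(a)^{(8)}+\tfrac12(\dot x^{(4)})^2+\tfrac12(UU')'(x^{(4)})^2+(n^{(4)})^2 .
\]
The first term integrates to zero. The second is integrable, because $a^{(3)}$ and $a^{(5)}$ are $O((1+|\tau|)Z_0)$. The rest tends to
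\[
\Bigl(1+\frac{U''(C_\pm)^2}{2m_\pm^2}\Bigr)n_\pm^2 ,
\]
which at both ends is a positive multiple of $w(\xi)^2=2\xi_1\cdots\xi_8$. The action diverges linearly, contrary to our assumption. We have proved:

\begin{result}
Fix any potential as above. A regular instanton exists for every interaction $W$ if and only if $N\le7$. For these $N$ its action is given by (\ref{S7}).
\end{result}

\section{The Action for Any Number of Colours}

To pass beyond seven colours we treat the two vacua separately. Put $\partial_i=\partial/\partial a_i$ and $\cN=a_i\partial_i$. We look for an even function $F(x,a)$ with
\begin{equation}\label{HJ}
\tfrac12F_x^2=\tfrac12U^2+U'\cN F+W(x,a,-\partial F).
\end{equation}
The last two terms are $h(x,a,-\partial F)$. Expand $F=F_0+F_4+F_6+\cdots$ in powers of $a$, with $F_0=-\int_{C_\pm}^xU$. In degree $d$ the equation reads
\begin{equation}\label{transport}
-U\partial_xF_d-d\,U'F_d=R_d,\qquad R_d=\Bigl[W(x,a,-\partial F)-\tfrac12(F_x+U)^2\Bigr]_d .
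\end{equation}
Only components of degree below $d$ occur in $R_d$. The homogeneous solution $U^{-d}$ is singular at the vacua, so there is exactly one solution regular at $C_\pm$, namely
\begin{equation}\label{quad}
F_d^\pm(x,a)=-\frac1{U(x)^d}\int_{C_\pm}^xU(s)^{d-1}R_d(s,a)\,ds .
\end{equation}
The substitution $s=C_\pm+u(x-C_\pm)$ shows that it is smooth there. The recursion ends at $d\le N$.

Each of $F=F^\pm$ replaces the BPS equation by the first order system
\begin{equation}\label{BPS}
\dot x=F_x,\qquad \dot a_i=-\frac{\partial h}{\partial b_i},\qquad b_i=-\partial_iF .
\end{equation}
To check this, differentiate (\ref{HJ}) with respect to $x$ and $a_j$ and use (\ref{BPS}):
\[
F_xF_{xx}+\dot a_i\partial_iF_x=UU'+h_x,\qquad
F_x\partial_jF_x+\dot a_i\partial_i\partial_jF=\frac{\partial h}{\partial a_j}.
\]
The left sides are $\ddot x$ and $-\dot b_j$, so (\ref{eom}) holds. Moreover
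\begin{equation}\label{total}
L+\tfrac12\dot n=\dot x^2+b_i\dot a_i=\frac{dF}{d\tau}.
\end{equation}
Thus the action on any interval is a boundary term, to all orders in the GCC.

Fix $x_*=x_{in}(0)$ and impose
\begin{equation}\label{constraint}
x(0)=x_*,\qquad a_i(0)=\xi_iZ_0(0).
\end{equation}
At each order in $\xi$, the system (\ref{BPS}) has the form $\dot X+U'(x_{in})X=\sigma$, with $\sigma$ built from lower orders. It is solved on the whole line by $X=Z_0\int\sigma/Z_0$. By induction, the solution built from $F^\pm$ approaches the vacuum $(C_\pm,0,0)$ as $\tau\to\pm\infty$, at the rate $Z_0$ times a power of $|\tau|$.

No other solution on this half-line has the same $x_{in}$, satisfies (\ref{constraint}) and approaches the vacuum. For the difference of two such solutions obeys, in its lowest degree, the linearised equations. Their decaying solutions have $\delta b=0$ and $\delta x,\delta a\propto Z_0$, and these vanish by (\ref{constraint}).

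We now use $F^-$ for $\tau<0$ and $F^+$ for $\tau>0$. This is the constrained instanton. The fields $x,a$ are continuous, while $\dot x$ and $b$ may jump at $\tau=0$. All fields tend to their vacuum values, so the kinetic term may be written as $b_i\dot a_i$. By (\ref{total}) the action is $-\Gamma$, where
\begin{equation}\label{Gamma}
\Gamma(\xi)=D\bigl(x_*,Z_0(0)\xi\bigr),\qquad D=F^--F^+ .
\end{equation}
Since $R_4=w$, the quartic part of $\Gamma$ is (\ref{G4}).

The choice of $x_*$ only affects the parametrisation. Subtracting the two equations (\ref{HJ}) gives
\[
v\,D_x-\bar h_i\,\partial_iD=0,\qquad v=\tfrac12(F_x^++F_x^-),
\]
where $\bar h_i$ is the average of $\partial h/\partial b_i$ over the segment from $-\partial F^+$ to $-\partial F^-$. The function $v=|U|+O(a^4)$ is invertible between the vacua. Hence $D$ is constant along the flow $da_i/dx=-\bar h_i/v$.

\begin{result}
For every $N$, $U$ and $W$, equations (\ref{quad}) and (\ref{BPS}) give exact solutions by finitely many quadratures. The constrained instanton exists, is unique, and has the finite action $-\Gamma$, with $\Gamma=S_0+\Gamma_4+\Gamma_6+\cdots$ given by (\ref{Gamma}). A change of $x_*$ changes $\Gamma$ by an invertible redefinition of the GCC.
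\end{result}

Note that $\Gamma_4$ enters $-\Gamma$ and (\ref{S7}) with opposite signs. The reason is the surface term in (\ref{total}). On a regular instanton $\dot n^{(4)}=4Z_0^4w$, so $\frac12[n^{(4)}]_{-\infty}^{\infty}=2\Gamma_4$. Subtracting this from (\ref{S7}) gives $-S_0-\Gamma_4$. The spectrum will select the latter sign.

\section{The Tunnelling Amplitude}

Let $\Lambda$ be the space of polynomials in Grassmann variables $\theta_1,\dots,\theta_N$, with orthonormal monomials and $\int d^N\theta\,\theta_1\cdots\theta_N=1$. We quantise by setting $a_i=\sqrt\hbar\,\theta_i$ and $b_i=a_i^\dagger=\hbar\partial_i$, and we antisymmetrise all products. On $L^2(\mathbb R)\otimes\Lambda$ this gives
\begin{equation}
H=-\frac{\hbar^2}2\frac{d^2}{dx^2}+\frac12U^2+\hbar U'\Bigl(\frac N2-\cN\Bigr)+\hat W .
\end{equation}
In this section we assume:
\begin{itemize}
\item[(i)] $\hat W$ is Hermitian and the coefficients of $W$ are bounded;
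\item[(ii)] $C_\pm$ are the only zeros of $U$, and $1/|U|$ and $|U'|/U^2$ are bounded at large $|x|$;
\item[(iii)] $m_+=m_-=m$.
\end{itemize}
Without (iii) the lowest levels of the two wells differ at order $\hbar$ for $N\ge2$, and do not resonate. The limit $\hbar\to0$ is taken at fixed $N$, $U$ and $W$.

Let $\phi_\pm(x)=\bigl|\int_{C_\pm}^x|U|\bigr|$. Choose $\delta>0$ with $\phi_\pm(x_*)>3\delta$. Since $\phi_++\phi_-=S_0$ between the vacua, we have $6\delta<S_0$ and $\phi_\pm(x_*)<S_0-3\delta$. Let $\mu_\pm$ and $\varphi_\pm$ be the lowest eigenvalue and normalised eigenfunction of $H$ on the interval $\Omega_\pm=\{\phi_\pm<S_0-\delta\}$, with Dirichlet conditions. Let $\chi_\pm$ be a cutoff supported in $\Omega_\pm$ and equal to one for $\phi_\pm\le S_0-2\delta$.

We use the harmonic approximation \cite{simon}. It states that the $j$th eigenvalue of $-\frac{\hbar^2}2\partial_x^2+V+\hbar V_1$, for $V\ge0$ with finitely many non-degenerate zeros and bounded away from zero at infinity, and for bounded $V_1$, equals the $j$th level of the oscillators at the zeros up to $o(\hbar)$. The same holds on an interval with Dirichlet conditions. Now $H-\hat W$ is a direct sum of scalar operators, (ii) lets us absorb $\hbar U'$ into $U^2$ at large $|x|$, and $\|\hat W\|=O(\hbar^2)$. So $\mu_\pm$ are simple, and $H$ has two lowest eigenvalues $E_1\le E_2$. These four numbers equal $\frac12\hbar m(1-N)+o(\hbar)$, and in each operator the rest of the spectrum lies higher by $\hbar m+o(\hbar)$. The fermionic state is empty at $C_-$ and full at $C_+$, to leading order.

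The tunnelling amplitude is the Wronskian
\begin{equation}\label{tdef}
t=\frac{\hbar^2}2\Bigl(\langle\varphi_+,\varphi_-'\rangle_\Lambda-\langle\varphi_+',\varphi_-\rangle_\Lambda\Bigr)(x_*).
\end{equation}
For odd $N$ the two states have opposite fermion parity and $t=0$. We first construct $\varphi_\pm$ for even $N$ as formal series, then justify the series, and then relate $t$ to $E_2-E_1$.

Define the antilinear isometry $\varphi\mapsto\varphi^\sharp$ by $\langle\varphi,\zeta\rangle_\Lambda=\int d^N\theta\,\varphi^\sharp\zeta$. It sends the full state to $1$. Integration by parts in $\theta$ turns an even antisymmetrised product of $a$'s and $b$'s into the same product with $b\to-b$. By Hermiticity, $\varphi_+^\sharp$ therefore obeys the Schr\"odinger equation with $b_i=-\hbar\partial_i$. We write
\begin{equation}\label{wkb}
\varphi_-\simeq\nu_-e^{-\cF^-/\hbar},\qquad \varphi_+^\sharp\simeq\nu_+e^{\cF^+/\hbar},
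\end{equation}
where $\nu_\pm>0$ normalise the states. With $\kappa=\mp\hbar$, both $\cF=\cF^\pm(x,a)$ must satisfy
\begin{equation}\label{QHJ}
\tfrac12\cF_x^2-\tfrac12U^2-U'\cN\cF-\hat W(x,a,\kappa\partial-\partial\cF)\,1=\tfrac\kappa2(\cF_{xx}+NU')-E .
\end{equation}

Put $\cF=\sum_{l\ge0}\kappa^lF^{[l]}$ and $E=\sum_{l\ge1}\kappa^lE^{[l]}$. At $l=0$ we recover (\ref{HJ}), so $F^{[0]}=F^\pm$. At order $l\ge1$ and even degree $d$ we obtain
\[
-U\partial_xF^{[l]}_d-d\,U'F^{[l]}_d=R^{[l]}_d-E^{[l]}\delta_{d0}.
\]
The source contains only lower $l$, or the same $l$ and lower $d$. This is because in $\hat W$ the factor $\partial F^{[l]}$ multiplies at least three odd factors. For $d>0$ the solution is again (\ref{quad}). For $d=0$ regularity fixes $E^{[l]}=R_0^{[l]}(C_\pm)$, and we choose $F_0^{[l]}(C_\pm)=0$.

The interaction does not contribute to $R_0^{[1]}$, since one contraction leaves at least two odd factors. So $R_0^{[1]}=\frac12(N-1)U'$, and at $x=x_{in}(\tau)$ we find
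\begin{equation}\label{oneloop}
e^{-F_0^{[1]\pm}}=\Bigl(\frac{|U|e^{\pm m\tau}}{A_\pm}\Bigr)^{(N-1)/2},\qquad
A_\pm=\lim_{\tau\to\pm\infty}e^{\pm m\tau}\dot x_{in}.
\end{equation}

When $a=\sqrt\hbar\,\theta$ is inserted, the term $(l,d)$ enters the exponent of (\ref{wkb}) with degree $d$ in $\theta$ and with the power $\hbar^p$, where $p=l-1+d/2$. The term $(0,2)$ is absent. Apart from $(0,0)$ and $(1,0)$, we therefore have
\begin{equation}\label{count}
p\ge1,\qquad d\le4p,\qquad d=4p\ \text{ only for }(l,d)=(0,4).
\end{equation}
Thus each exponential in (\ref{wkb}) is $e^{-\phi_\pm/\hbar}$ times a power series in $\hbar$ with smooth coefficients. Laplace's method gives $\nu_\pm$ to all orders, with $\nu_\pm=(m/\pi\hbar)^{1/4}(1+O(\hbar))$.

To justify the series we use the weighted estimate of \cite{hesj}, and drop the label $\pm$. Let $r$ vanish on $\partial\Omega$, let $\Phi$ be real and Lipschitz, and put $\rho=e^{\Phi/\hbar}r$. Integration by parts gives, for some constant $c_1$,
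\[
\operatorname{Re}\langle\rho,e^{\Phi/\hbar}(H-\mu)r\rangle\ge\frac{\hbar^2}2\|\rho'\|^2+\int\Bigl(\frac{U^2-\Phi'^2}2-c_1\hbar\Bigr)|\rho|^2dx .
\]
Take $\Phi=\phi-B\hbar\ln\max(\phi/\hbar,B)$. Where $\phi>B\hbar$ we have $U^2-\Phi'^2\ge B\hbar U^2/\phi$. Since $U^2/\phi$ has a positive lower bound on $\Omega$, this exceeds $2(c_1+1)\hbar$ for a large fixed $B$. Where $\phi\le B\hbar$ the weight $e^{\Phi/\hbar}$ is bounded. Consequently
\begin{equation}\label{agmon}
\|\rho\|+\sqrt\hbar\,\|\rho'\|\le c\Bigl(\hbar^{-1}\|e^{\Phi/\hbar}(H-\mu)r\|+\|r\|\Bigr).
\end{equation}
The same proof applies to the weight $\min(\Phi,S_0-3\delta)$. The choice $r=\varphi$ shows that $e^{\phi/\hbar}\varphi$ and its derivative are bounded in $L^2$ by a power of $1/\hbar$.

Next truncate (\ref{wkb}), multiply by $\chi$ and normalise. Call the result $\varphi^K$, and call the truncated energy $E^K$. For any given $K$, a long enough truncation makes $(H-E^K)\varphi^K$ equal to $O(\hbar^K)e^{-\phi/\hbar}$, plus a cutoff term supported in $\phi\ge S_0-2\delta$. The spectral gap then gives $\mu-E^K=O(\hbar^K)$ and
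\[
\|r\|=O(\hbar^{K-1}),\qquad r=\varphi^K-\langle\varphi,\varphi^K\rangle\varphi .
\]
We have $(H-\mu)r=(H-\mu)\varphi^K$. Apply (\ref{agmon}) with the weight $\min(\Phi,S_0-3\delta)$, for which the cutoff term stays exponentially small. Near $x_*$ this bounds $e^{\phi/\hbar}r$ and $e^{\phi/\hbar}r'$ in $L^2$ by $O(\hbar^{K-c})$, with $c$ independent of $K$. The differential equation bounds $r''$ in the same way, and the Sobolev inequality gives pointwise bounds on $r$ and $r'$. Hence, for a suitable phase of $\varphi_\pm$, the series (\ref{wkb}) and their derivatives are asymptotic at $x_*$. Inserting them in (\ref{tdef}) we obtain
\begin{equation}\label{tall}
t\simeq-\hbar\,\nu_+\nu_-\int d^N\theta\ \tfrac12\bigl(\cF_x^++\cF_x^-\bigr)\,e^{-(\cF^--\cF^+)/\hbar}\,\Big|_{x=x_*,\ a=\sqrt\hbar\,\theta}.
\end{equation}
The tree part of $\cF^--\cF^+$ is the function $D$ that defines $\Gamma$.

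We now relate $t$ to the spectrum, for $N$ of either parity. Put
\[
u_\pm=\chi_\pm\varphi_\pm,\qquad r_\pm=(H-\mu_\pm)u_\pm,\qquad \eta=e^{-(S_0-3\delta)/\hbar}.
\]
The decay of $\varphi_\pm$ shows that $\hbar^{-1}\|r_\pm\|$ and $s=\langle u_+,u_-\rangle$ are $O(\eta)$. It also shows that $\|u_\pm\|^2-1$ and $\langle u_\pm,r_\pm\rangle$ are $O(\eta^2)$.

Let $\Pi$ project on the two lowest levels of $H$. By the gap, $\|(1-\Pi)u_\pm\|=O(\eta)$. Replacing $u_\pm$ by $\Pi u_\pm$ therefore changes their Gram matrix and the matrix of $H$ by $O(\eta^2)$. Orthonormalise with the inverse square root of the Gram matrix. Up to $O(\eta^2)$, the matrix of $H$ then has diagonal entries $\mu_\pm$ and off-diagonal entry
\[
\langle u_+,r_-\rangle-\tfrac12(\mu_+-\mu_-)s .
\]
The integrand of $\langle u_+,r_-\rangle$ is supported in $x>x_*$, and there $\langle r_+,u_-\rangle_\Lambda$ vanishes. Green's identity on $(x_*,\infty)$ gives
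\[
\langle u_+,r_-\rangle=t+(\mu_+-\mu_-)\int_{x_*}^\infty\langle u_+,u_-\rangle_\Lambda\,dx .
\]
The off-diagonal entry is thus $t+O(\eta|\mu_+-\mu_-|)$, and
\begin{equation}\label{gap}
E_2-E_1=\bigl(1+O(\eta)\bigr)\sqrt{(\mu_+-\mu_-)^2+4|t|^2}+O(\eta^2).
\end{equation}
The last error is exponentially smaller than $e^{-S_0/\hbar}$, because $6\delta<S_0$.

It remains to extract the leading term of (\ref{tall}). The Berezin integral selects degree $N$. By (\ref{count}) this costs at least $\hbar^{N/4}$, and that power is reached only by products of the quartic tree term
\[
\hbar^{-1}D_4(x_*,\sqrt\hbar\,\theta)=\frac{\hbar S_0^2}{U(x_*)^4}\,\Gamma_4(\theta).
\]
Every correction to the prefactor $\frac12(\cF_x^++\cF_x^-)=|U|+\cdots$ has $d<4p$ and is subleading.

For $N=4q$ and a quartic polynomial $P$, put
\[
\Pf P=\frac1{q!}\int d^N\xi\,P(\xi)^q .
\]
This is the hyperpfaffian \cite{lt} of the coefficients of $P$: the signed sum of their products over all partitions of the colours into quadruples. With $A=\sqrt{A_+A_-}$, the two factors (\ref{oneloop}) give $(|U|/A)^{N-1}$. All powers of $U(x_*)$ cancel, and
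\begin{equation}\label{tlead}
t=-A\sqrt{\frac{m\hbar}\pi}\;e^{-S_0/\hbar}\Bigl(-\frac{\hbar S_0^2}{A^4}\Bigr)^{q}\bigl(\Pf\Gamma_4+O(\hbar)\bigr).
\end{equation}
For $q=0$ this is the usual instanton formula. For $q=1$ its sign is that of the weight $e^{-\Gamma_4/\hbar}$.

\begin{result}
Under (i)--(iii) the two lowest levels obey (\ref{gap}). For odd $N$ we have $t=0$. For even $N$, formula (\ref{tall}) is the complete asymptotic expansion of $t\,e^{S_0/\hbar}$ after multiplication by $e^{S_0/\hbar}$, and each coefficient is given by quadratures. For $N=4q$ the leading term is (\ref{tlead}). For $N=4q+2$ we have $t=O(\hbar^{q+3/2}e^{-S_0/\hbar})$.
\end{result}

\section{The Sine-Gordon Model}

We take the interaction (\ref{model}) with any $N$, so that $w(a)=\frac14g_{ijkl}a_ia_ja_ka_l$, and
\[
U=\frac{2m^2}{\sqrt\lambda}\sin\frac{\sqrt\lambda\,x}{2m},\qquad C_-=-\frac{2\pi m}{\sqrt\lambda},\qquad C_+=0 .
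\]
In terms of $z=\tanh m\tau$ we have
\[
|U|=\frac{2m^2}{\sqrt\lambda}\sqrt{1-z^2},\qquad Z_0^2=\frac m2(1-z^2),\qquad S_0=\frac{8m^3}\lambda,\qquad A^2=2mS_0 .
\]
We place $x_*$ at $z=0$. The first quadrature (\ref{quad}) gives
\[
F_4^\pm=f_\pm w,\qquad f_\pm=\mp\frac{2\pm z}{3m(1\pm z)^2}.
\]
Only degrees divisible by four occur, since (\ref{model}) is invariant under $a\to ia$, $b\to-ib$. The next source is
\[
R_8=-\tfrac12(\partial_xf_\pm)^2w^2-\tfrac12f_\pm^2Q,\qquad Q(a)=g_{ijkl}\,a_ia_j\,\partial_kw\,\partial_lw .
\]
The two halves of the instanton contribute equally, so $D_8(x_*)=\frac2m\int_{-1}^0(1-z^2)^3R_8\,dz$ with $R_8$ built from $f_-$. The integrals needed are
\[
\int_{-1}^0\frac{(1+z)^4(3-z)^2}{(1-z)^2}\,dz=\frac{688}{15}-64\ln2,\qquad
\int_{-1}^0\frac{(1+z)^3(2-z)^2}{1-z}\,dz=8\ln2-\frac{68}{15}.
\]
Setting $a=\sqrt{m/2}\,\xi$ we arrive at
\begin{equation}
\Gamma=\frac{8m^3}\lambda+\frac m3\,w(\xi)-\frac{43-60\ln2}{540}\,\frac\lambda m\,w(\xi)^2-\frac{30\ln2-17}{540}\,m\,Q(\xi)+O(\xi^{12}).
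\end{equation}
This is exact for $N\le11$. For $N=4$ the quartic term is $\frac{mg}{12}\epsilon_{ijkl}\xi_i\xi_j\xi_k\xi_l$, the quantity computed in \cite{hs}.

For the spectrum we work on one period of $U$, with Bloch phase $e^{i\vartheta}$. There are two wells, joined by two arcs of action $S_0$. The one-well analysis of Section 4 is unchanged. Green's identity is now applied on the arc between $x_*$ and $-x_*$ that contains $C_+$, so it has two boundary terms. The operator $H$ is invariant under $x\to-x$, and each $\varphi_\pm$ is even about its centre. The two terms are therefore $t$ and $e^{i\vartheta}t$.

The reflection about $x_*$, combined with $a\leftrightarrow b$, exchanges the wells and preserves (\ref{model}). Hence $\mu_+=\mu_-$. Let $\Pf g$ be the hyperpfaffian of $g_{ijkl}$, so that $\Pf\Gamma_4=(2m)^q\Pf g$. For $N=4q$, equations (\ref{gap}) and (\ref{tlead}) give
\begin{equation}
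E_2-E_1=4m\sqrt{\frac{2S_0\hbar}\pi}\;e^{-S_0/\hbar}\Bigl(\frac\hbar{2m}\Bigr)^q\Bigl(\bigl|\Pf g\,\cos\tfrac\vartheta2\bigr|+O(\hbar)\Bigr).
\end{equation}
The model of \cite{hs} has $q=1$ and $\Pf g=g$.

\section{Generalisation}

The symmetry used above extends to all four-Fermi terms if it is made antiunitary. Let $U$ satisfy (ii) and be invariant under the reflection $\mathcal R:x\mapsto C_++C_--x$, which implies (iii). Let $\hat W$ be any Hermitian antisymmetrised quartic term with constant coefficients. Define
\[
\Theta=\mathcal R\,\mathcal K\prod_{i=1}^N\Bigl(\theta_i+\frac\partial{\partial\theta_i}\Bigr),\qquad \Theta^2=(-1)^{N(N-1)/2},
\]
where $\mathcal K$ is complex conjugation in the monomial basis. This is the Majorana time reversal used by Fidkowski and Kitaev \cite{fk}, combined with the reflection.

Conjugation by $\Theta$ sends each $a_i$ and $b_i$ to $(-1)^{N-1}$ times its adjoint, and it conjugates coefficients. Unlike the adjoint it keeps the order of the factors. It therefore multiplies a Hermitian antisymmetrised term of even degree $d$ by $(-1)^{d(d-1)/2}$. The quartic term is invariant. The quadratic term changes sign, and so does $U'$ under $\mathcal R$. Hence $\Theta$ commutes with $H$ and exchanges the wells, and $\mu_+=\mu_-$.

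For odd $N$, the operator $\Theta$ exchanges the two fermion parity sectors. For $N\equiv2\pmod4$ we have $\Theta^2=-1$, and Kramers' theorem applies. In both cases each level has even multiplicity. For $N=4q$ we combine (\ref{G4}), (\ref{gap}) and (\ref{tlead}).

\begin{result}
For a symmetric double well with any such four-Fermi term, $E_2=E_1$ exactly unless four divides $N$. For $N=4q$,
\begin{equation}\label{final}
E_2-E_1=2A\sqrt{\frac{m\hbar}\pi}\;e^{-S_0/\hbar}\Bigl(\frac\hbar{A^4}\int_{C_-}^{C_+}|U|^3dx\Bigr)^{q}\bigl(|\Pf w|+O(\hbar)\bigr).
\end{equation}
\end{result}

The polynomial $\Pf w$ is not identically zero, as one sees by taking $q$ disjoint quadruples of colours. So the power $\hbar^{q+1/2}$ is attained for generic couplings. The condition $4\mid N$ says that the number of Majorana operators is a multiple of eight, in agreement with the classification of \cite{fk}.

For the quartic double well of \cite{vvn} we have $S_0=m^3/3\lambda$, $A^2=6mS_0$ and $A^{-4}\int|U|^3dx=1/(140m)$. With $N=4$ and $\Pf w=6g\ne0$, equation (\ref{final}) becomes
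\begin{equation}
E_2-E_1=\frac{3|g|}{35}\sqrt{\frac{6S_0}\pi}\;\hbar^{3/2}e^{-S_0/\hbar}\bigl(1+O(\hbar)\bigr).
\end{equation}

\section{Conclusion}

We have extended the instantons of \cite{vvn,hs} to any number of colours and any fermionic self-interaction. An exact solution with a bounded boson and finite action is guaranteed up to seven colours, and this bound is sharp for every potential. Particular interactions with more colours may still admit one, and we have not classified them.

The action $\Gamma$ of the collective coordinates is finite for all $N$ and is determined by quadratures. For wells of equal frequency its Berezin integral, with loop corrections, gives the tunnelling amplitude to all orders in $\hbar$, at fixed $N$ and fixed couplings. In particular the quartic action found in \cite{vvn,hs} has a spectral meaning: with its surface term removed, it determines a level splitting linear in the four-Fermi coupling. With $4q$ colours the coupling is replaced by its hyperpfaffian, and for all other $N$ a symmetric double well with a four-Fermi term stays exactly degenerate.

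\end{document}
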